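\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{nota}[theorem]{Notation}
\setlist[enumerate]{label=\roman*.}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Po}{\mathsf{P}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lk}{lk}

\title[Koszul reflexive polytopes]{Koszul reflexive polytopes\\
from Cohen--Macaulay simplicial complexes}
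\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05E40; Secondary: 16S37, 13F65, 13H10, 13P10, 52B20.}
\keywords{Koszul algebra, toric ring, Gorenstein ring, reflexive polytope,
Cohen--Macaulay simplicial complex, shellability, Gr\"obner basis}

\begin{document}

\begin{abstract}
Given any pure simplicial complex $\Delta$, we construct a reflexive polytope
$P_\Delta$ whose toric ring $\F[P_\Delta]$ is a normal Gorenstein domain over
every field $\F$. The resolution of the residue field of $\F[P_\Delta]$ is
linear for $k$ steps exactly when $\Delta$ is $(S_k)$ over $\F$, the ring is
Koszul exactly when $\Delta$ is Cohen--Macaulay over $\F$, and its toric ideal
has a quadratic Gr\"obner basis exactly when $\Delta$ is shellable. D'Al\`i and
Venturello obtained these three equivalences for flag complexes, using
non-reduced algebras. It follows that Koszulness of a normal Gorenstein toric
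ring can fail in precisely a given finite set of positive characteristics, and
that such a ring can be Koszul over all fields while its toric ideal has no
quadratic Gr\"obner basis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A good way to find out how complicated a class of rings can be is to encode
simplicial complexes in it. For Gorenstein algebras and the Koszul property, this
was done by D'Al\`i and Venturello \cite{DV}. Starting from a pure \emph{flag}
complex $\Delta$, they build a standard graded Gorenstein $\F$-algebra $R_\Delta$
whose residue field has a resolution which is linear for $k$ steps if and only if
$\Delta$ satisfies Serre's condition $(S_k)$. Moreover, $R_\Delta$ is Koszul if
and only if $\Delta$ is Cohen--Macaulay, and its defining ideal has a quadratic
Gr\"obner basis if and only if $\Delta$ is shellable
\cite[Theorem 5.1, Corollary 5.3, Theorem 6.3]{DV}.

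The ring $R_\Delta$ is a Nagata idealization, so it is never reduced. This leaves
open whether the same phenomena occur among the Gorenstein rings met in geometry
and in Ehrhart theory, which are typically normal domains. In this paper we show
that they already occur among toric rings of reflexive polytopes, that is, among
anticanonical rings of Gorenstein toric Fano varieties. We also remove the
flagness hypothesis.

The construction starts from a pure $(d-1)$-dimensional complex $\Delta$ on a
ground set $[n]$, padded with unused elements so that $n>3d$. For a sufficiently
divisible integer $r$, let $Q_\Delta$ be the set of all
$(a,j,b)\in\R^n\times\R\times\R$ such that
\[
 a\geq 0,\qquad 0\leq j\leq rb,\qquad b\leq 1,\qquad
 \sum_{i=1}^n a_i=(n-d)j+1-b,
\]
and $2\sum_{i\in\sigma}a_i\geq j$ for every minimal nonface $\sigma$ of $\Delta$.
The lattice points with $j=1$ are the complements of the facets of $\Delta$. The
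factor $2$ and the padding make the slices with $j\geq2$ so large that they
create no obstruction to Koszulness, whatever $\Delta$ is. We then realize
$Q_\Delta$ as a face of an explicit reflexive polytope $P_\Delta$, which does not
depend on the field. Our main result is the following.

\begin{thmx}[Proposition \ref{prop:PDelta}, Theorem \ref{thm:main}]\label{thm:A}
Let $\Delta$ be a pure simplicial complex and let $\F$ be a field. The polytope
$P_\Delta$ is reflexive and has the integer decomposition property, so that
$\F[P_\Delta]$ is a standard graded normal Gorenstein domain. For every $k\geq1$,
the minimal $\F[P_\Delta]$-resolution of $\F$ is linear for $k$ steps if and only
if $\Delta$ satisfies $(S_k)$ over $\F$. In particular, $\F[P_\Delta]$ is Koszul
if and only if $\Delta$ is Cohen--Macaulay over $\F$.
\end{thmx}

Koszul toric rings have been tied to Cohen--Macaulay complexes before. By Peeva,
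Reiner and Sturmfels \cite{PRS}, a homogeneous affine semigroup ring is Koszul if
and only if all intervals of its divisibility poset are Cohen--Macaulay; see
also \cite{ReSt}. That criterion attaches infinitely many complexes to a given
ring. Theorem \ref{thm:A} goes in the opposite direction, from a single arbitrary
complex to a ring. Quadratic toric rings which are not Koszul were found by
Ohsugi and Hibi \cite{OH}, and Gorenstein ones by Matsuda \cite{Mat}. However,
we know of no earlier toric ring, normal or not, whose Koszulness depends on the
field.

\begin{thmx}[Corollary \ref{cor:primes}]\label{thm:B}
For every finite set $\Pi$ of primes there is a reflexive polytope $P$ with the
integer decomposition property such that $\F[P]$ is quadratic for every field
$\F$, and is Koszul if and only if $\operatorname{char}\F\notin\Pi$.
\end{thmx}

The polytope $P_\Delta$ detects shellability as well. Here the absence of a
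flagness hypothesis matters most. One may make a complex flag by barycentric
subdivision without affecting Cohen--Macaulayness, but subdividing can turn a
non-shellable complex into a shellable one.

\begin{thmx}[Theorem \ref{thm:shell}]\label{thm:C}
Let $\Delta$ be a pure simplicial complex. The toric ideal of $P_\Delta$ has a
quadratic Gr\"obner basis if and only if $\Delta$ is shellable.
\end{thmx}

Thus there are normal Gorenstein toric rings which are Koszul over every field,
although their toric ideals have no quadratic Gr\"obner basis
(Corollary \ref{cor:dunce}). The Koszul example of this kind in \cite{OH} is not
normal. More recently, the base polytope of the Fano matroid was shown to have no
quadratic Gr\"obner basis \cite{BCLLM,DFMR}, and Morales \cite{Mor} found $150$
five-dimensional normal polytopes without one, whose Koszulness he leaves open.

The passage from $Q_\Delta$ to $P_\Delta$ has nothing to do with simplicial
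complexes. Haase and Melnikov \cite{HM} proved that every lattice polytope is a
face of a reflexive one, and Hibi and Tsuchiya \cite{HT} asked whether this can
be achieved within the class of normal polytopes. We need the following stronger
statement.

\begin{thmx}[Theorem \ref{thm:reflexive}]\label{thm:D}
Every polytope $Q$ with the integer decomposition property is a face of a
reflexive polytope $P$ with the same property, such that over every field the
residue fields of $\F[P]$ and $\F[Q]$ have resolutions which are linear for the
same number of steps. Moreover, the toric ideal of $P$ has a quadratic Gr\"obner
basis if and only if that of $Q$ does.
\end{thmx}

Finally, in Section \ref{sec:curves} we deduce a version of Theorem \ref{thm:A}
for smooth projective curves.

Three ideas are taken from \cite{DV}: detecting $(S_k)$ through the Alexander
dual ideal, using the Poincar\'e series of an idealization (which for us is a
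degeneration of the ring, not the ring itself), and reading a facet order off a
term order. Other debts are acknowledged where they arise. Our polytopes are
much larger than the algebras of \cite{DV}. We prove no analogue of the results
of \cite{DV} on $\gamma$-vectors, and we do not know whether the Gr\"obner basis
in Theorem \ref{thm:C} can be chosen to have squarefree initial terms.

\section{Preliminaries}

We write $\N=\{0,1,2,\dots\}$. For a vector $a$ we put $|a|=\sum_i a_i$ and
$a(\sigma)=\sum_{i\in\sigma}a_i$. Inequalities between vectors are
coordinatewise, $\e_i$ is the $i$-th unit vector, and $\one_F$ is the indicator
vector of a set $F$.

\subsection{Graded algebras and modules}
Let $R$ be a commutative standard graded $\F$-algebra. All graded modules are
bounded below and have finite-dimensional components. We set
$\beta^R_{i,q}(M)=\dim_\F\Tor_i^R(M,\F)_q$ and
\[
 \Po_R^M=\sum_{i,q}\beta^R_{i,q}(M)s^qt^i,\qquad
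 t_i^R(M)=\sup\{q:\beta^R_{i,q}(M)\neq0\}.
\]
If $M$ is generated in a single degree $g$, its resolution is \emph{linear for
$k$ steps} when $t_i^R(M)\leq i+g$ for all $i\leq k$. We call $R$ \emph{$k$-step
Koszul} if the resolution of $\F$ is linear for $k$ steps, and \emph{Koszul} if
this holds for all $k$. Being $2$-step Koszul is the same as being quadratic.

Let $\cdots\to C_1\to C_0\to M\to0$ be an exact sequence of graded modules.
Splitting it into short exact sequences gives
\begin{equation}\label{eq:complex}
 t_i^R(M)\leq\max_{0\leq p\leq i}t_{i-p}^R(C_p).
\end{equation}

A \emph{level grading} on $R$ is a second grading $R=\bigoplus_{h\in\N}R_{[h]}$
which makes $R$ a bigraded algebra. Then $R_{[0]}$ is both a subalgebra and a
quotient of $R$, and $R_{[\geq h]}$ is an ideal. Part i of the next lemma is due
to Herzog \cite{Her}.

\begin{lem}\label{lem:retract}
Let $R$ have a level grading, and put $B=R_{[0]}$.
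\begin{enumerate}
\item $\Po_R^M=\Po_R^B\,\Po_B^M$ for every graded $B$-module $M$, on which $R$
acts through $R\to B$.
\item $t_i^B(R_{[h]})\leq t_i^R(R_{[\geq h]})$ for all $i,h\in\N$.
\item If $R$ is $k$-step Koszul, then so is $B$. Moreover, $t_i^R(B)\leq i$ for
$i\leq k$, and $t_i^R(R_{[\geq h]})\leq i+h$ whenever $i+h\leq k$.
\end{enumerate}
\end{lem}

\begin{proof}
i. Let $G$ be a minimal $B$-resolution of $M$ and $E$ a minimal $R$-resolution
of $B$. Then $G\otimes_BE$ is a minimal complex of free $R$-modules, and it is
quasi-isomorphic to $G\otimes_BB=G$. So it is a minimal $R$-resolution of $M$.

ii. The free modules in a minimal bigraded resolution of $R_{[\geq h]}$ are
generated in levels at least $h$. Hence the level $h$ strand of this resolution
is a free $B$-resolution of $R_{[h]}$, whose basis elements are those of level
$h$.

iii. The first two claims follow from part i with $M=\F$, since both factors
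have nonnegative coefficients and constant term $1$. We prove the last one by
induction on $h$, the case $h=0$ being clear. If it holds for $h$, then parts ii
and i give $t_i^R(R_{[h]})\leq i+h$ for $i\leq k-h$. From the sequence
$0\to R_{[\geq h+1]}\to R_{[\geq h]}\to R_{[h]}\to0$ we obtain, for
$i+1\leq k-h$,
\[
 t_i^R(R_{[\geq h+1]})\leq
 \max\{t_i^R(R_{[\geq h]}),\,t_{i+1}^R(R_{[h]})\}\leq i+h+1.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:ideal}
Let $A\subseteq T$ be standard graded algebras such that the $A$-module $M=T/A$
is generated in degree one. Then, coefficientwise,
\[
 \Po_T^\F\leq\frac{\Po_A^\F}{1-t\,\Po_A^M}.
\]
\end{lem}

\begin{proof}
The filtration $A\subseteq T=T=\cdots$ is multiplicative, and its associated
graded algebra is the idealization $A\ltimes M$. It induces a filtration on the
bar complex of $T$, finite in each internal degree, whose associated graded
complex is the bar complex of $A\ltimes M$. Thus
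$\Po_T^\F\leq\Po_{A\ltimes M}^\F$. By Gulliksen's formula
\cite[Theorem 2]{Gul}, the series $\Po_{A\ltimes M}^\F$ equals the right-hand
side.
\end{proof}

\subsection{Simplicial complexes}
Let $\Delta$ be a pure simplicial complex on $[n]$; the elements of $[n]$ need
not all be vertices. It satisfies $(S_k)$ over $\F$ if
$\widetilde H_i(\lk_\Delta F;\F)=0$ for all $F\in\Delta$ and all
$i<\min\{k-1,\dim\lk_\Delta F\}$. It is \emph{Cohen--Macaulay} over $\F$ if it
satisfies $(S_k)$ for all $k$. A total order on the facets is a \emph{shelling
order} if, whenever $G<F$, there are $i\in F\setminus G$ and a facet $G'<F$ with
$F\setminus G'=\{i\}$. If such an order exists, $\Delta$ is \emph{shellable}.

The \emph{Alexander dual ideal} $I_{\Delta^*}\subseteq\F[x_1,\dots,x_n]$ is
generated by the monomials $\prod_{i\notin F}x_i$, where $F$ is a facet. We use
the theorem of Eagon--Reiner and Terai--Yanagawa in the following form.

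\begin{theorem}[{\cite[Theorem 3]{ER}, \cite[Corollary 3.7]{Yan}}]\label{thm:TY}
Let $k\geq1$. A pure complex $\Delta$ satisfies $(S_k)$ over $\F$ if and only if
the resolution of $I_{\Delta^*}$ is linear for $k-1$ steps.
\end{theorem}

For $k=1$ both conditions always hold, and for $k>\dim\Delta$ both are equivalent
to Cohen--Macaulayness. Adding an unused element to $[n]$ multiplies
$I_{\Delta^*}$ by a new variable, so it affects neither condition.

\subsection{Monoids, polytopes and Gr\"obner bases}
All monoids are finitely generated submonoids of lattices. Suppose that a list of
generators of a positively graded monoid is given, with one variable for each
generator. The monomials mapping to a given element form a finite \emph{fiber}.
For a term order, the least monomial of each fiber is called \emph{standard}. The
remaining monomials span the initial ideal of the toric ideal, over any field. In
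particular, divisors of standard monomials are standard.

A monoid $\Lambda$ with an additive map $\deg\colon\Lambda\to\N$ is
\emph{homogeneous} if it is generated by its elements of degree one. We say that
$\Lambda$ \emph{has a quadratic Gr\"obner basis} if, with these elements as
generators, the initial ideal is generated in degree two for some term order. In
that case $\F[\Lambda]$ is Koszul. Call a monomial \emph{locally standard} if all
its divisors of degree two are standard. Since standard monomials are locally
standard, we have the following criterion.
\begin{equation}\label{eq:crit}
\parbox{0.82\textwidth}{The initial ideal is generated in degree two if and only
if every fiber contains only one locally standard monomial.}
\end{equation}
Ties will be broken by degree reverse lexicographic orders. The only feature of
these that we need is that $Z''Z'''<ZZ'$ whenever $Z''<Z\leq Z'$.

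An additive map $\ell\colon\Lambda\to\N$ defines a level grading on
$\F[\Lambda]$. The homogeneous submonoid $\ell^{-1}(0)$ is called a \emph{face}
of $\Lambda$. The next fact is well known \cite{OHH}.

\begin{lem}\label{lem:face}
Having a quadratic Gr\"obner basis passes from a homogeneous monoid to its faces,
and so does having a $k$-step Koszul monoid algebra.
\end{lem}

\begin{proof}
A fiber over an element of the face involves only variables of the face, so
\eqref{eq:crit} gives the first claim. The second is Lemma
\ref{lem:retract}.iii.
\end{proof}

A lattice polytope $Q$ has the \emph{integer decomposition property} (IDP) if the
monoid of all lattice points in the cone over $Q\times\{1\}$ is homogeneous. The
algebra of this monoid is then the toric ring $\F[Q]$, and it is a normal
Cohen--Macaulay domain. Conversely, if the lattice points of a rational cone form
a homogeneous monoid, then the degree one slice of the cone is an IDP polytope.

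A lattice polytope is \emph{reflexive} if, after translation by a lattice point,
it is defined by inequalities $\ell\geq-1$ with integral linear forms $\ell$. If
$P$ is reflexive and IDP, then $\F[P]$ is Gorenstein. Indeed, its canonical
module is spanned by the interior lattice points of the cone
\cite[Theorem 6.3.5]{BH}, and so it is generated by the interior lattice point of
$P$.

\section{Weighted Segre products and reflexive polytopes}

The goal of this section is the following result, which we prove after a lemma.

\begin{theorem}\label{thm:reflexive}
Every IDP polytope $Q$ is lattice equivalent to a face of a reflexive IDP polytope
$P$ such that:
\begin{enumerate}
\item for all $\F$ and $k$, the ring $\F[P]$ is $k$-step Koszul if and only if
$\F[Q]$ is;
\item the toric ideal of $P$ has a quadratic Gr\"obner basis if and only if the
toric ideal of $Q$ has one.
\end{enumerate}
\end{theorem}

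Let $\Lambda,\Lambda'$ be homogeneous monoids and let $\ell\colon\Lambda\to\N$ be
additive. Their \emph{weighted Segre product} is
\[
 \Lambda\circ_\ell\Lambda'=\{(\lambda,\mu)\in\Lambda\times\Lambda':
 \ell(\lambda)=\deg\mu\},\qquad\deg(\lambda,\mu)=\deg\lambda.
\]
Bj\"orner and Welker \cite{BW} showed that, for positive weights, this operation
preserves Koszulness. We need weights which may vanish, and a $k$-step version.
Our proof of part iii below uses the familiar method for diagonal subalgebras
\cite{CHTV}, and part ii is in the spirit of \cite{Shi2,Sul}.

\begin{lem}\label{lem:segre}
With the above notation:
\begin{enumerate}
\item $\Lambda\circ_\ell\Lambda'$ is homogeneous;
\item if $\Lambda$ and $\Lambda'$ have quadratic Gr\"obner bases, then so does
$\Lambda\circ_\ell\Lambda'$;
\item if $\F[\Lambda]$ and $\F[\Lambda']$ are $k$-step Koszul, then so is
$\F[\Lambda\circ_\ell\Lambda']$.
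\end{enumerate}
\end{lem}

\begin{proof}
i. Write $\lambda$ as a sum of elements $g_p$ of degree one, and split $\mu$ into
summands of degrees $\ell(g_p)$.

ii. Let $X_g$ and $Y_1,Y_2,\dots$ be the variables of $\Lambda$ and $\Lambda'$,
with term orders giving quadratic Gr\"obner bases. The variables of the product
can be written $Z_{g,\nu}$, where $\nu$ is a standard $Y$-monomial of degree
$\ell(g)$. Put $Z_{g,\nu}<Z_{g',\nu'}$ if $X_g<X_{g'}$, or if $g=g'$ and $\nu$
is lexicographically larger than $\nu'$ (with $Y_1>Y_2>\cdots$). Compare
monomials $\prod Z_{g_p,\nu_p}$ first by $\prod X_{g_p}$, then by $\prod\nu_p$,
and finally in the degree reverse lexicographic order.

Suppose that $Z_{g,\nu}Z_{g',\nu'}$ is standard, with
$Z_{g,\nu}\leq Z_{g',\nu'}$. Then $X_gX_{g'}$ is standard, because by the proof
of part i every monomial in its fiber lifts to the fiber of
$Z_{g,\nu}Z_{g',\nu'}$. Next, $\nu\nu'$ is standard, because otherwise we could
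split the standard monomial of its fiber into factors of degrees $\ell(g)$ and
$\ell(g')$. Finally, if $Y_h\mid\nu$ and $Y_{h'}\mid\nu'$, then $h\leq h'$.
Otherwise, exchanging these two letters would preserve the first two comparisons
and replace $Z_{g,\nu}$ by a smaller variable.

Now let $\prod_p Z_{g_p,\nu_p}$ be locally standard, with its factors in
increasing order. Then $\prod X_{g_p}$ and $\prod\nu_p$ are locally standard,
hence standard, so they are determined by the fiber. This determines the sequence
$(g_p)$. The $\nu_p$ are obtained by listing the letters of $\prod\nu_p$ by
increasing index and cutting the list into segments of lengths $\ell(g_p)$. We
conclude by \eqref{eq:crit}.

iii. Let $R=\F[\Lambda]$, with the level grading given by $\ell$, and let
$R'=\F[\Lambda']$. For a bigraded $R$-module $M$ and a graded $R'$-module $M'$,
set $M\circ M'=\bigoplus_hM_{[h]}\otimes_\F M'_h$, graded by the degree in $M$.
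This is a module over $W=R\circ R'=\F[\Lambda\circ_\ell\Lambda']$, and the
construction is exact in each argument. Put $N_h=R\circ R'(h)$ for $h\in\Z$. We
claim that
\begin{equation}\label{eq:Nh}
 t_i^W(N_h)\leq i\qquad\text{for all $h\geq0$ and $i\leq k-1$.}
\end{equation}

The sequences $0\to R'_{\geq h+1}\to R'_{\geq h}\to R'_h\to0$ show, by induction
on $h$, that $R'_{\geq h}$ has a resolution which is linear for $k-1$ steps. So
for $p\leq k-1$ the $p$-th term of the minimal resolution of $R'_{\geq h}(h)$ is
a sum of copies of $R'(-p)$. Since $N_h=R\circ R'_{\geq h}(h)$, inequality
\eqref{eq:complex} gives
\[
 t_i^W(N_h)\leq\max_{0\leq p\leq i}t^W_{i-p}(N_{-p}).
\]
We now argue by induction on $i$. The term $p=0$ is at most $0$, as $N_0=W$. For
$1\leq p\leq i$ we have $N_{-p}=R_{[\geq p]}\circ R'(-p)$. Apply
$-\circ R'(-p)$ to a minimal bigraded resolution of $R_{[\geq p]}$. A basis
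element of degree $q$ and level $g\geq p$ contributes a summand $N_{g-p}(-q)$.
In homological position $j\leq i-p$ we have $q\leq j+p$, by Lemma
\ref{lem:retract}.iii. As $i-p-j<i$, the inductive hypothesis and
\eqref{eq:complex} give
\[
 t^W_{i-p}(N_{-p})\leq\max_{0\leq j\leq i-p}\bigl((j+p)+(i-p-j)\bigr)=i.
\]
This proves \eqref{eq:Nh}.

Finally, apply $-\circ R'$ to a minimal bigraded $R$-resolution of $\F$. We
obtain an exact sequence $\cdots\to C_1\to C_0\to\F\to0$ in which $C_0=W$ and,
for $1\leq p\leq k$, the module $C_p$ is a sum of modules $N_h(-p)$ with
$h\geq0$. By \eqref{eq:complex} and \eqref{eq:Nh}, $t_i^W(\F)\leq i$ for
$i\leq k$.
\end{proof}

The first step of the next proof is an iterated wedge construction, as in
\cite{HM}.

\begin{proof}[Proof of Theorem \ref{thm:reflexive}]
Write the monoid of $Q$ as
$\Lambda=\{\lambda\in L:\ell_1(\lambda),\dots,\ell_f(\lambda)\geq0\}$, where $L$
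is a lattice and the $\ell_i$ are integral linear forms. We may do this so that
all $\ell_i$ are positive at some $\lambda_0\in L$. Put $n_i=\ell_i(\lambda_0)$
and $e=\deg\lambda_0\geq1$. Taking weighted Segre products with
$\N^{n_1},\dots,\N^{n_f}$ in turn, we obtain the homogeneous monoid
\[
 \widetilde\Lambda=\{(\lambda,p^1,\dots,p^f):\lambda\in L,\ p^i\in\N^{n_i},\
 |p^i|=\ell_i(\lambda)\}.
\]
Let $\Theta=\{(\tau,\delta)\in\Z^2:0\leq\tau\leq2\delta\}$, graded by $\delta$.
This is the monoid of a plane conic, so it has a quadratic Gr\"obner basis. Set
\[
 E=\Theta\circ_\ell\widetilde\Lambda,\qquad\text{where }
 \ell(\tau,\delta)=\delta+(e-1)\tau.
\]
Consider the lattice of integer solutions $(\lambda,p,\tau,\delta)$ of the
equations $|p^i|=\ell_i(\lambda)$ and $\deg\lambda=\delta+(e-1)\tau$. Then $E$
consists of the points of this lattice at which the forms $p^i_h$, $\tau$ and
$2\delta-\tau$ are nonnegative. Since $E$ is homogeneous, the slice $\delta=1$ of
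this cone is an IDP polytope $P$. All the listed forms take the value $1$ at the
lattice point of $P$ given by $\lambda=\lambda_0$ and $p^i_h=\tau=\delta=1$.
Hence $P$ is reflexive.

The face of $E$ defined by $\tau=0$ and $p^i_h=0$ for all $h\geq2$ is identified
with $\Lambda$, together with its lattice and its grading, by projection to
$\lambda$. So both properties pass from $P$ to $Q$ by Lemma \ref{lem:face}, and
from $Q$ to $P$ by Lemma \ref{lem:segre}.
\end{proof}

\section{From simplicial complexes to polytopes: the polytope
\texorpdfstring{$P_\Delta$}{PDelta}}

\begin{nota}
For the rest of the paper:
\begin{itemize}
\item $\Delta$ is a pure complex on $[n]$ whose facets have $d\geq1$ elements.
We enlarge the ground set, if necessary, so that $n>3d$;
\item $c=n-d$, so that $c>2n/3$;
\item $\mathcal N$ is the set of minimal nonfaces of $\Delta$, including the
singletons which are not vertices;
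\item $u_F=\one_{[n]\setminus F}$ for every facet $F$.
\end{itemize}
\end{nota}

\subsection{Two auxiliary monoids}
Define
\[
 H=\{(a,j)\in\N^n\times\N:\ |a|\geq cj,\ \ 2a(\sigma)\geq j
 \text{ for all }\sigma\in\mathcal N\}.
\]
We call $j$ the \emph{level} of $(a,j)$, and we call $(a,j)$ \emph{tight} if
$|a|=cj$. The elements of level different from $1$ form a submonoid $H'$. In the
language of \cite{HHT}, level $j$ of $H$ describes the truncation in degree $cj$
of the $\lceil j/2\rceil$-th symbolic power of $I_{\Delta^*}$.

We will compare vectors by means of
\[
 \phi(a)=\sum_{p<q}|a_p-a_q|,\qquad\theta(a)=\sum_i i\,a_i,\qquad
 \Psi(a)=(\phi(a),\theta(a)),
\]
where pairs are ordered lexicographically. The function $\phi$ is subadditive.

\begin{lem}\label{lem:H}
The following statements hold.
\begin{enumerate}
\item $(a,1)\in H$ if and only if $x^a\in I_{\Delta^*}$. The tight elements of
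level $1$ are the $(u_F,1)$.
\item If $(a,j)\in H$, $j\geq2$, and $a_l$ is a largest entry of $a$, then
$a-\e_l\in\N^n$ and $2(a-\e_l)(\sigma)\geq j$ for all $\sigma\in\mathcal N$.
\item Every element of $H$ is the sum of a tight element and an element of level
$0$.
\item There is a finite set $\mathcal Y$ of tight elements of level at least $2$
such that every tight $(u,j)$ with $j\geq2$ is a sum of elements
$(u_p,j_p)\in\mathcal Y$ with $\sum_p\phi(u_p)=\phi(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
i. The inequalities $2a(\sigma)\geq1$ say that the complement of the support of
$a$ is a face, that is, $x^a\in I_{\Delta^*}$. This forces $|a|\geq c$, with
equality exactly for the vectors $u_F$.

ii. For $j\geq2$ we have $\lceil j/2\rceil\leq2j/3$, so
$|a|\geq cj>n\lceil j/2\rceil$. Thus $a_l-1\geq j/2$. This gives the inequality
when $l\in\sigma$, and the other inequalities are unchanged.

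iii. This is clear for level $0$. It follows from part i for level $1$, and from
repeated use of part ii for higher levels.

iv. For each permutation $\pi$ of $[n]$, the tight elements with
$u_{\pi(1)}\geq\dots\geq u_{\pi(n)}$ form a monoid on which $\phi$ is additive.
It is finitely generated by Gordan's lemma. Let $D\geq2$ bound the levels of the
generators of all these monoids, and let $\mathcal Y$ consist of all tight
elements of levels $2,\dots,D+1$. Given $(u,j)$, write it as a sum of generators
of one such monoid. Merge the summands of level $1$ in pairs. If one is left
over, merge it with any other summand.
\end{proof}

The following exchange property holds for every $\Delta$. It is the reason why
only level $1$ can carry an obstruction.

\begin{lem}\label{lem:exchange}
Let $(u,j)\neq(u',j)$ be tight, with $j\geq2$ and $\Psi(u')\leq\Psi(u)$. Then
there are indices $i,l$ such that $u'_i>u_i$, the element $(u+\e_i-\e_l,j)$ of
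$H$ is tight, and $\Psi(u+\e_i-\e_l)<\Psi(u)$.
\end{lem}

\begin{proof}
Consider moving one unit from an entry of value $\alpha$ to another entry of value
$\beta$. If $\beta=\alpha-1$, the two entries are swapped and $\phi$ is unchanged.
If $\beta\geq\alpha$, then $\phi$ strictly increases: the term of $\phi$ given by
these two entries grows by $2$, and by convexity
$|\alpha-1-y|+|\beta+1-y|\geq|\alpha-y|+|\beta-y|$ for any other entry $y$.
Reversing the move, we see that $\phi$ strictly decreases if $\beta\leq\alpha-2$.

Let $M=\max_p u_p$. By Lemma \ref{lem:H}.ii, $(u+\e_i-\e_l,j)$ is a tight element
of $H$ whenever $u_l=M$. Put $U=\{i:u'_i>u_i\}$ and $V=\{l:u'_l<u_l\}$. If some
$i\in U$ has $u_i\leq M-2$, we take this $i$ and any $l$ with $u_l=M$.

Otherwise, pass from $u$ to $u'$ by moving units from $V$ to $U$ one at a time.
Each move goes from an entry $\leq M$ to an entry $\geq M-1$. So it does not
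decrease $\phi$, and it increases $\phi$ unless the two entries are $M$ and $M-1$.
Since $\phi(u')\leq\phi(u)$, all moves are of the latter kind. Hence $u$ equals
$M-1$ on $U$ and $M$ on $V$, and we have $u'=u+\one_U-\one_V$, $|U|=|V|$ and
$\phi(u')=\phi(u)$. Now $\theta(u')\leq\theta(u)$ forces $\min U<\max V$. The
choice $i=\min U$, $l=\max V$ preserves $\phi$ and decreases $\theta$.
\end{proof}

Let $\Sigma$ be a monoid with additive maps $m,w\colon\Sigma\to\N$. Following the
terminology of Herzog, Hibi and Zheng for Rees algebras \cite{HHZ}, we say that
$\Sigma$ satisfies the \emph{$x$-condition} if:
\begin{itemize}
\item $\Sigma$ is generated by distinct elements $\xi_1,\dots,\xi_n$ with
$(m,w)=(1,0)$, together with elements $\eta_1,\dots,\eta_N$ with $m=0$ and
$w\geq1$;
\item for some term order on the corresponding variables
$x_1,\dots,x_n,y_1,\dots,y_N$, the initial ideal is generated by monomials of
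degree at most one in the $x$-variables.
\end{itemize}

\begin{prop}\label{prop:xcond}
Put $m(a,j)=|a|-cj$ and $w(a,j)=j$. Then $H'$ satisfies the $x$-condition. If
$\Delta$ is shellable, then so does $H$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:H}, $H'$ is generated by the elements $\xi_i=(\e_i,0)$ and
$\mathcal Y$. For $H$ we add the generators $(u_F,1)$, with variables $y_F$, and
we let $\rho(F)\geq1$ be the position of $F$ in a shelling order. We treat both
monoids at once. Give the variables the following weights in $\N^3$:
\[
 x_i\mapsto(0,0,0),\qquad y_{(u,j)}\mapsto(\phi(u),0,\theta(u)),\qquad
 y_F\mapsto(\phi(u_F),\rho(F),\theta(u_F)).
\]
Let $\prec$ be a term order refining the lexicographic comparison of weights. Any
$y$-monomial with image $(u,j)$ has weight at least $(\phi(u),0,\theta(u))$. If
$j\geq2$, this value is attained by Lemma \ref{lem:H}.iv, so it is the weight of
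the standard monomial of $(u,j)$.

Suppose that $x^\alpha y^\beta$ is not standard, while $y^\beta$ is. It suffices
to find $i$ with $\alpha_i>0$ such that $x_iy^\beta$ is not standard. Let
$x^{\alpha'}y^{\beta'}$ be the standard monomial in the fiber of
$x^\alpha y^\beta$. Let $(u,j)$ and $(u',j)$ be the images of $y^\beta$ and
$y^{\beta'}$. Then $u+\alpha=u'+\alpha'$, so $\alpha_i>0$ whenever $u'_i>u_i$.
Moreover $u\neq u'$, since otherwise the two monomials would coincide. In
particular $j\geq1$.

If $j\geq2$, comparing weights gives $\Psi(u')\leq\Psi(u)$. Choose $i,l$ as in
Lemma \ref{lem:exchange}, and let $y^\gamma$ be the standard monomial of
$(u+\e_i-\e_l,j)$. Then $x_ly^\gamma$ lies in the fiber of $x_iy^\beta$ and has
smaller weight.

If $j=1$, then $y^\beta=y_F$ and $y^{\beta'}=y_G$ for distinct facets $F,G$. Since
$\phi(u_F)=\phi(u_G)$, we have $\rho(G)<\rho(F)$. The shelling order provides
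$i\in F\setminus G$ and a facet $G'$ with $\rho(G')<\rho(F)$ and
$F\setminus G'=\{i\}$. Then $u'_i>u_i$. Writing $G'\setminus F=\{l\}$, we see that
$x_ly_{G'}$ lies in the fiber of $x_iy_F$ and has smaller weight.
\end{proof}

\subsection{Partial Veronese submonoids}
High Veronese subrings have quadratic Gr\"obner bases, by Eisenbud, Reeves and
Totaro \cite{ERT} in generic coordinates and by Shibuta \cite{Shi1} in the given
ones. We need a version in which the Veronese construction is applied to only one
of two gradings. We adapt Shibuta's idea of making a single factor divisible by
every small divisor of the product, and we combine it with the test sets of Graver
\cite{Gra}.

\begin{prop}\label{prop:veronese}
Let $\Sigma$ satisfy the $x$-condition. There is an integer $r_0\geq 2$ such that,
for every positive multiple $r$ of $r_0$, the monoid
\[
 \Sigma^{(r)}=\{\lambda\in\Sigma:\ r\mid w(\lambda)\},\qquad\deg=m+w/r,
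\]
is homogeneous and has a quadratic Gr\"obner basis.
\end{prop}

\begin{proof}
Let $\prec$ be the term order in the $x$-condition. Put $w_p=w(\eta_p)$, and
$w(\beta)=\sum_pw_p\beta_p$ for $\beta\in\Z^N$. For each closed orthant, choose
finitely many generators of the monoid of points of $\ker w\subseteq\Z^N$ lying in
it. Let $\kappa\geq1$ bound the absolute values of the entries of all these
generators, and also the exponents in the minimal generators of the initial ideal.
For $\beta\in\N^N$ write $\overline\beta=(\min\{\beta_p,\kappa\})_p$.

Let $L=\operatorname{lcm}(w_1,\dots,w_N)$, and let $r_0$ be a multiple of $L$ with
$r_0\geq\sum_p(\kappa w_p+L)$. Fix a positive multiple $r$ of $r_0$. A
\emph{block} is a vector $\gamma\in\N^N$ with $w(\gamma)=r$.

\smallskip
\textbf{Claim 1:} if $\beta\in\N^N$ and $w(\beta)$ is a positive multiple of $r$,
then there is a block $\gamma$ with $\overline\beta\leq\gamma\leq\beta$.

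Starting from $\beta$, subtract vectors $(L/w_p)\e_p$ while staying above
$\overline\beta$. Each step lowers the weight by $L$. A vector from which no step
is possible has weight less than $\sum_p(\kappa w_p+L)\leq r$. So the process
passes through weight $r$, which proves the claim.

In particular every such $\beta$ is a sum of blocks, and $\Sigma^{(r)}$ is
homogeneous. Order the blocks by declaring $\gamma\lhd\gamma'$ if
$|\overline\gamma|>|\overline{\gamma'}|$, or if these numbers agree and $\gamma$
is lexicographically larger than $\gamma'$. For $\beta$ as in Claim 1, let
$f(\beta)$ be the $\lhd$-least block below $\beta$. By Claim 1, $f(\beta)$ is the
lexicographically largest block between $\overline\beta$ and $\beta$.

\smallskip
\textbf{Claim 2:} let $\gamma_1,\dots,\gamma_b$ be blocks with sum $\beta$ such
that $f(\gamma_p+\gamma_{p+1})=\gamma_p$ for all $p<b$. Then $f(\beta)=\gamma_1$.

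We may assume that $b\geq2$ and, by induction, that
$\gamma_2=f(\beta-\gamma_1)$. Then $\gamma_2\geq\overline{\beta-\gamma_1}$, and
therefore $\gamma_1\geq\overline{\gamma_1+\gamma_2}=\overline\beta$. Suppose that
$f(\beta)\neq\gamma_1$. Then the first nonzero entry of
$f(\beta)-\gamma_1\in\ker w$ is positive. Write this vector as a sum of the chosen
generators of an orthant containing it. One of the summands, say $g$, also has a
positive first nonzero entry.

Every entry of $\gamma_1+g$ lies between the corresponding entries of $\gamma_1$
and $f(\beta)$. Hence $\gamma_1+g$ is a block with
$\overline\beta\leq\gamma_1+g\leq\beta$. As the entries of $g$ are at most
$\kappa$, we get $g\leq\overline{\beta-\gamma_1}\leq\gamma_2$. So $\gamma_1+g$
lies between $\overline{\gamma_1+\gamma_2}$ and $\gamma_1+\gamma_2$, and it is
lexicographically larger than $\gamma_1$. This contradicts
$f(\gamma_1+\gamma_2)=\gamma_1$ and proves the claim.

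\smallskip
The variables of $\Sigma^{(r)}$ are the $x_i$ and one variable $z_\gamma$ for each
block $\gamma$ such that $y^\gamma$ is $\prec$-standard. Compare monomials first
by applying $\prec$ to their images under $z_\gamma\mapsto y^\gamma$. Break ties
by a degree reverse lexicographic order in which the $z_\gamma$ are ordered by
$\lhd$.

Suppose that $x_iz_\gamma$ is standard. Then $x_iy^\gamma$ is $\prec$-standard,
because the $\prec$-standard monomial of its fiber is the image of some
$x_lz_{\gamma'}$. Similarly, suppose that $z_\gamma z_{\gamma'}$ is standard, with
$\gamma\unlhd\gamma'$. Then $y^{\gamma+\gamma'}$ is $\prec$-standard, because the
$\prec$-standard monomial of its fiber splits into two blocks. Moreover
$f(\gamma+\gamma')=\gamma$, since otherwise splitting off $f(\gamma+\gamma')$
would give a smaller monomial with the same image.

Now let $x^\alpha z_{\gamma_1}\cdots z_{\gamma_b}$ be locally standard, with
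$\gamma_1\unlhd\dots\unlhd\gamma_b$, and put $\beta=\sum_p\gamma_p$. If $b=0$,
then $x^\alpha$ is $\prec$-standard, by the $x$-condition and because the $\xi_i$
are distinct. Let $b\geq1$. By Claim 2 we have
$\gamma_p=f(\gamma_p+\dots+\gamma_b)$ for all $p$. So $\beta$ determines the
$\gamma_p$, and $\gamma_1\geq\overline\beta$. By the $x$-condition and the choice
of $\kappa$, a minimal generator of the initial ideal of $\Sigma$ dividing
$x^\alpha y^\beta$ would divide $y^{\gamma_1}$, or $x_iy^{\gamma_1}$ for some $i$
with $\alpha_i>0$. But these monomials are $\prec$-standard. Hence
$x^\alpha y^\beta$ is $\prec$-standard, and so it is determined by the fiber. We
conclude by \eqref{eq:crit}.
\end{proof}

\subsection{The polytopes}
For a positive integer $r$, consider the monoid
\[
 \Lambda=\{(a,j,b)\in\N^{n+2}:(a,j)\in H,\ j\leq rb\},\qquad
 \deg(a,j,b)=|a|-cj+b,
\]
and let $\Lambda'$ be its submonoid defined by $j\neq1$.

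\begin{prop}\label{prop:r}
There is an integer $r_\Delta\geq2$, independent of the field, such that for every
positive multiple $r$ of $r_\Delta$:
\begin{enumerate}
\item $\Lambda'$ is homogeneous and has a quadratic Gr\"obner basis;
\item $\Lambda$ is homogeneous;
\item if $\Delta$ is shellable, then $\Lambda$ has a quadratic Gr\"obner basis.
\end{enumerate}
\end{prop}

\begin{proof}
Adjoin to $H'$ and $H$ a free generator with $(m,w)=(0,1)$. This does not change
the generators of the toric ideal, so it preserves the $x$-condition. The map
$(a,j,b)\mapsto(a,j,rb-j)$ identifies $\Lambda'$ with $(H'\times\N)^{(r)}$ and
$\Lambda$ with $(H\times\N)^{(r)}$, respecting degrees. So parts i and iii follow
from Propositions \ref{prop:xcond} and \ref{prop:veronese}. For part ii, an
element of $\Lambda\setminus\Lambda'$ is the sum of some $(u_F,1,1)$, which has
degree one, and an element of $\Lambda'$.
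\end{proof}

Fix such an $r$ from now on. The monoid $\Lambda$ consists of all points of
$\Z^{n+2}$ at which the linear forms
\[
 a_i,\qquad j,\qquad 2a(\sigma)-j,\qquad |a|-cj,\qquad rb-j
\]
are nonnegative. By Proposition \ref{prop:r}.ii, the degree one slice of this cone
is an IDP polytope. It is the polytope $Q_\Delta$ of the introduction. At the point
$\lambda_0=(\one_{[n]},1,1)$, which has degree $d+1$, the above forms take the
positive values $1$, $1$, $2|\sigma|-1$, $d$ and $r-1$. With this choice of
$\lambda_0$, the proof of Theorem \ref{thm:reflexive} produces the following
polytope.

\begin{defi}
The polytope $P_\Delta$ consists of the nonnegative vectors
\[
 (a,j,b,(p^\sigma)_{\sigma\in\mathcal N},q,q',\tau)\in
 \R^n\times\R\times\R\times\prod_{\sigma\in\mathcal N}\R^{2|\sigma|-1}
 \times\R^d\times\R^{r-1}\times\R
\]
such that $\tau\leq2$ and
\[
 |p^\sigma|=2a(\sigma)-j,\qquad|q|=|a|-cj,\qquad|q'|=rb-j,\qquad
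 |q|+b=1+d\tau.
\]
Its lattice is given by the integer points in its affine hull.
\end{defi}

We have proved:

\begin{prop}\label{prop:PDelta}
The polytope $P_\Delta$ is reflexive and IDP. The ring $\F[P_\Delta]$ is $k$-step
Koszul if and only if $\F[\Lambda]$ is. The toric ideal of $P_\Delta$ has a
quadratic Gr\"obner basis if and only if $\Lambda$ has one.
\end{prop}

\begin{exam}
Let $\Delta=\langle12,34\rangle$, with $n=7$. Denote by $x_i$ and $z_F$ the
variables of $(\e_i,0,0)$ and $(u_F,1,1)$. The fiber of $\Lambda$ over $\lambda_0$
consists of the two coprime monomials $x_1x_2z_{12}$ and $x_3x_4z_{34}$. Their
difference is therefore a minimal cubic generator of the toric ideal. This
reflects the fact that $\Delta$ is disconnected, hence not $(S_2)$.
\end{exam}

\section{When is \texorpdfstring{$\F[P_\Delta]$}{F[PDelta]} Koszul?}

\begin{theorem}\label{thm:main}
Let $\Delta$ be a pure simplicial complex and let $k\geq1$. Then $\F[P_\Delta]$
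is $k$-step Koszul if and only if $\Delta$ satisfies $(S_k)$ over $\F$. In
particular, $\F[P_\Delta]$ is Koszul if and only if $\Delta$ is Cohen--Macaulay
over $\F$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:PDelta} we may replace $\F[P_\Delta]$ by
$T=\F[\Lambda]$. We give $T$ the level grading by $j$. Its level zero part is the
standard graded polynomial ring $B=\F[x_1,\dots,x_n,v]$, where $x^av^b$
corresponds to $(a,0,b)$.

Let $M=T_{[1]}$. By Lemma \ref{lem:H}.i, the map $(a,1,b)\mapsto x^av^{b-1}$ is an
isomorphism of graded $B$-modules $M\cong(I_{\Delta^*}B)(c-1)$. Thus $M$ is
generated in degree one. By Theorem \ref{thm:TY}, $\Delta$ satisfies $(S_k)$ over
$\F$ if and only if
\begin{equation}\label{eq:M}
 t_i^B(M)\leq i+1\qquad\text{for all }i\leq k-1.
\end{equation}

\textbf{Only if:} assume that $T$ is $k$-step Koszul. Parts ii and iii of Lemma
\ref{lem:retract} give $t_i^B(M)\leq t_i^T(T_{[\geq1]})\leq i+1$ for $i\leq k-1$.
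This is \eqref{eq:M}.

\textbf{If:} assume \eqref{eq:M}, and let $A=\F[\Lambda']\subseteq T$. By
Proposition \ref{prop:r}.i, $A$ is Koszul. It inherits the level grading, with
$A_{[0]}=B$ and $A_{[1]}=0$. Since $A_{[\geq2]}T\subseteq A$, the $A$-module $T/A$
is the module $M$, with $A$ acting through $A\to B$. Lemmas \ref{lem:ideal} and
\ref{lem:retract}.i yield
\begin{equation}\label{eq:bound}
 \Po_T^\F\leq\frac{\Po_A^\F}{1-t\,\Po_A^B\,\Po_B^M}.
\end{equation}
As $A$ is Koszul, $\Po_A^\F$ is a power series in $st$, and so is $\Po_A^B$ by
Lemma \ref{lem:retract}.iii. By \eqref{eq:M}, the series $t\,\Po_B^M$ is congruent
modulo $t^{k+1}$ to a polynomial in $st$ without constant term. So the right-hand
side of \eqref{eq:bound} is congruent modulo $t^{k+1}$ to a polynomial in $st$.
Hence $T$ is $k$-step Koszul.
\end{proof}

\subsection{An application: toric rings whose Koszulness depends on the field}
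As in \cite[Section 5.3]{DV}, we use lens spaces.

\begin{coro}\label{cor:primes}
For every finite set $\Pi$ of primes there is a reflexive IDP polytope $P$ such
that $\F[P]$ is quadratic over every field, and is Koszul if and only if
$\operatorname{char}\F\notin\Pi$.
\end{coro}

\begin{proof}
Let $\Delta$ triangulate the lens space $L(m,1)$, where $m=\prod_{p\in\Pi}p$, and
take $P=P_\Delta$. The complex $\Delta$ is connected and the links of its nonempty
faces are spheres, so it is $(S_2)$. Since $H_1(\Delta;\Z)=\Z/m\Z$ and
$H_2(\Delta;\Z)=0$, it is Cohen--Macaulay over $\F$ exactly when $m$ is invertible
in $\F$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{exam}
Let $\Delta$ be a combinatorial triangulation of the cylinder
$S^{k-1}\times[0,1]$. Over every field it satisfies $(S_k)$ but not $(S_{k+1})$.
So for every $k\geq1$ there is a normal Gorenstein toric ring whose residue field
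has a resolution which is linear for exactly $k$ steps.
\end{exam}

\section{Quadratic Gr\"obner bases and shelling orders}

Recall that our Gr\"obner bases are taken in the toric coordinates, with one
variable for each lattice point, and with respect to an arbitrary term order.

\begin{theorem}\label{thm:shell}
Let $\Delta$ be a pure simplicial complex. The toric ideal of $P_\Delta$ has a
quadratic Gr\"obner basis if and only if $\Delta$ is shellable.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:PDelta} we may work with $\Lambda$.

\textbf{If:} this is Proposition \ref{prop:r}.iii.

\textbf{Only if:} let $\prec$ be a term order giving a quadratic Gr\"obner basis
for $\Lambda$. Write $x_i$ and $z_F$ for the variables of $(\e_i,0,0)$ and
$(u_F,1,1)$, and put $x^F=\prod_{i\in F}x_i$. The fiber over $(a,1,1)$ consists of
the monomials $x^\alpha z_F$ with $\alpha+u_F=a$. Monomials in the $x_i$ alone are
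the only members of their fibers, so they are standard. As in
\cite[Lemma 6.4]{DV}, we order the facets by declaring $G<F$ if
$x^Gz_G\prec x^Fz_F$.

Let $G<F$. Cancelling $x^{F\cap G}$ gives
$x^{G\setminus F}z_G\prec x^{F\setminus G}z_F$, and these two monomials lie in the
same fiber. So $x^{F\setminus G}z_F$ has a nonstandard divisor of degree two,
which must be $x_iz_F$ for some $i\in F\setminus G$. Let $x_lz_{G'}$ be the
standard monomial in the fiber of $x_iz_F$. Then $G'\neq F$ and
$\one_F-\one_{G'}=\e_i-\e_l$, so $F\setminus G'=\{i\}$ and $G'\setminus F=\{l\}$.
Multiplying $x_lz_{G'}\prec x_iz_F$ by $x^{F\cap G'}$ shows that $G'<F$. Hence $<$
is a shelling order.
\end{proof}

\begin{coro}\label{cor:dunce}
There is a reflexive IDP polytope whose toric ring is Koszul over every field, but
whose toric ideal has no quadratic Gr\"obner basis. In particular, this polytope
has no regular unimodular flag triangulation.
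\end{coro}

\begin{proof}
A triangulation $\Delta$ of the dunce hat is Cohen--Macaulay over all fields and
is not shellable. Apply Theorems \ref{thm:main} and \ref{thm:shell} to $P_\Delta$.
A regular unimodular flag triangulation would give a quadratic initial ideal
\cite[Chapter 8]{Stu}.
\end{proof}

\section{Linear sections of \texorpdfstring{$\F[P_\Delta]$}{F[PDelta]} and smooth
curves}\label{sec:curves}

In \cite{DV}, the algebra $R_\Delta$ is cut down by linear forms to an Artinian
ring. Since our rings are normal, we can instead stop at a smooth variety.

\begin{coro}
Let $\Delta$ be a pure simplicial complex and let $\F$ be algebraically closed.
There is a smooth irreducible projective curve over $\F$ whose homogeneous
coordinate ring is normal and Gorenstein, and is $k$-step Koszul if and only if
$\Delta$ satisfies $(S_k)$ over $\F$. In particular, this ring is Koszul if and
only if $\Delta$ is Cohen--Macaulay over $\F$.
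\end{coro}

\begin{proof}
Let $R=\F[P_\Delta]$ and $X=\operatorname{Proj}R$. As $X$ is normal, its singular
locus has codimension at least two. By Bertini's theorems, $\dim X-1$ general
hyperplanes cut out a smooth irreducible curve $C$. The corresponding linear forms
are a regular sequence on the Gorenstein ring $R$, so the quotient $\overline R$
is Gorenstein of dimension two. Since it has depth two, $\overline R$ is the
homogeneous coordinate ring of $C$, and it is normal by Serre's criterion.

Factoring out a regular linear form divides the Poincar\'e series of the residue
field by $1+st$; see \cite[Proposition 3.3.5]{Avr}. So $\overline R$ is $k$-step
Koszul if and only if $R$ is, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
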